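# A short proof of the isometric rigidity of Wasserstein spaces over the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Titkos and Virosztek proved that, for $p>1$, every isometry of the $p$-Wasserstein space over the Heisenberg group $\mathbb H^n$ with the Korányi metric is induced by an isometry of $\mathbb H^n$. We give a short, self-contained proof that treats all $p>1$ and all $n\ge1$ at once. It uses no optimality criterion for transport plans and no information about isometries of Wasserstein spaces over the line. The same lemmas show that this Wasserstein space has rank $n$.

## 1. Introduction

Write $\langle z,w\rangle=\sum_j z_j\bar w_j$ for $z,w\in\mathbb C^n$. The Heisenberg group is $\mathbb H^n=\mathbb C^n\times\mathbb R$ with the product
$$(z,t)(w,s)=(z+w,\ t+s+2\operatorname{Im}\langle z,w\rangle)$$
and identity $o=(0,0)$. The Korányi norm is $N(z,t)=(|z|^4+t^2)^{1/4}$. The Korányi metric is the left-invariant metric $d(x,y)=N(x^{-1}y)$, so
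$$d\big((z,t),(w,s)\big)^4=|w-z|^4+\big(s-t-2\operatorname{Im}\langle z,w\rangle\big)^2. \tag{1}$$

Fix $n\ge1$ and $1<p<\infty$. Let $\mathcal W=\mathcal W_p(\mathbb H^n)$ be the space of Borel probability measures $\mu$ on $\mathbb H^n$ with $\int N^p\,d\mu<\infty$. Its metric is
$$W(\mu,\nu)=\inf\|d(X,Y)\|_p ,$$
where the infimum is over all couplings, that is, all pairs of random points $X,Y$ with laws $\mu,\nu$. An *isometry* is a distance-preserving bijection. Every isometry $\psi$ of $\mathbb H^n$ induces an isometry $\psi_\#$ of $\mathcal W$ by push-forward.

We reprove the main theorem of Balogh, Titkos and Virosztek [3, Theorem 1.2], and also their rank theorem [3, Theorem 1.1].

**Theorem 1.** *Every isometry of $\mathcal W$ equals $\psi_\#$ for some isometry $\psi$ of $\mathbb H^n$.*

**Theorem 2.** *The Euclidean space $\mathbb R^m$ embeds isometrically into $\mathcal W$ if and only if $m\le n$.*

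### Previous work

Kloeckner [11] determined the isometries of $\mathcal W_2(\mathbb R^n)$ and found that not all of them are push-forwards. Gehér, Titkos and Virosztek [9, 10] showed that they are all push-forwards for exponents other than $2$. The analogue of Theorem 1 for $p=1$, which we do not treat, is proved in [4] by a different method. More recent rigidity theorems concern normed spaces [2], Riemannian manifolds [12] and compact subsets of the line [13].

To my knowledge, the only previous proof of Theorem 1 is the one in [3]. It has four stages.

1. It classifies the complete geodesics of $\mathcal W$ and characterizes the measures supported on vertical lines, using cyclical monotonicity and asymptotic expansions.
2. It shows that an isometry of $\mathcal W$ induces isometries of $\mathcal W_{p/2}(\mathbb R)$, and imports their classification from [9, 10, 11].
3. For $p=4$, it excludes Kloeckner's nontrivial isometries by separate computations.
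4. It proves injectivity of a vertical Radon transform on finitely supported measures.

The proof of Theorem 2 in [3] uses the classification of complete geodesics and the pure $(n+1)$-unrectifiability of $\mathbb H^n$.

### What is new

The contribution of this paper is the proof. Two direct arguments replace stages 1–3.

* **Dirac masses are preserved** (Step 1 below). Distinct rays from a Dirac mass diverge, whereas every other measure on the vertical axis is the origin of two distinct rays at bounded distance. This forces the last coordinate to be constant under the image of a Dirac mass. Left translations then force all coordinates to be constant.
* **Measures on the two points $(0,\pm1)$ are fixed** once the Dirac masses are (Step 2). The image of such a measure is the law of a random point $(0,T)$. The speed of one ray gives $\mathbb E|T|^p=1$, and the distance to $\delta_o$ gives $\mathbb E|T|^{p/2}=1$. Hence $|T|=1$, and no exponent is exceptional.

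Distances to two-point measures determine the masses of half-spaces, and this finishes the proof. Theorem 2 reduces to the fact that an orthonormal family in $\mathbb C^n$ has at most $n$ members.

Several ingredients are known, and we prove them where they are used. Lemma 3 is the equality case of Cygan's triangle inequality [7], a form of the horizontal strict convexity of [1]. Lemma 4 is the usual gluing argument; that argument and the rays (3) also appear in [3]. Corollary 5(A) has a Euclidean counterpart in [11]. The use of two-point measures in Step 3 adapts the bisector argument of [10] (see also [8]). Passing to the asymptotic directions of rays in Section 4 is in the spirit of [5]. The overall plan, to fix the Dirac masses and then recover a measure from its projections, follows [6] and [3].

### Standard facts used

Besides elementary measure theory and the fact that $d$ and $W$ are metrics, we use only the following.

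* The infimum defining $W$ is attained [14, Theorem 4.1].
* Given a coupling of $\mu_k$ and $\mu_{k+1}$ for each $k$, there is a Markov chain $(X_k)$ whose consecutive pairs have these joint laws. Its transition kernels are the disintegrations of the couplings.
* The space $L^p$ is strictly convex: if $\|a\|_p=\|b\|_p=\frac12\|a+b\|_p$, then $a=b$ almost surely.
* A probability measure on a Euclidean space is determined by its characteristic function.

## 2. Midpoints and rays

We write $[X]$ for the law of a random point $X$, and $[Z,T]$ when $X=(Z,T)$. Identities between random variables hold almost surely. Recall that two random variables that are both independent and equal must be constant.

For $r>0$, the dilation $D_r(z,t)=(rz,r^2t)$ is a group automorphism that multiplies $d$ by $r$. Hence $(D_r)_\#$ multiplies $W$ by $r$.

The *horizontal plane* at $x=(z,t)$ is
$$\Pi_x=\{x\,(v,0):v\in\mathbb C^n\}=\{(w,s): s=t+2\operatorname{Im}\langle z,w\rangle\}. \tag{2}$$
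Thus the horizontal planes are exactly the graphs of the real affine functions $\mathbb C^n\to\mathbb R$.

A sequence $(\mu_k)$ in $\mathcal W$, indexed by $k=0,1,2$ or by all integers $k\geq0$, is *straight with speed $c\ge0$* if $W(\mu_j,\mu_k)=c|j-k|$ for all $j,k$. In the first case we call $\mu_1$ a *midpoint* of $\mu_0$ and $\mu_2$. In the second case we call the sequence a *ray from $\mu_0$*. Isometries preserve both notions.

The basic example is the following:
$$\text{if }[Z,T]\in\mathcal W,\text{ then }\big([kZ,T]\big)_{k\ge0}\text{ is a ray with speed }\|Z\|_p. \tag{3}$$
Indeed, by (1), the coupling $(jZ,T),(kZ,T)$ gives the upper bound $|j-k|\,\|Z\|_p$ for the distance. For an arbitrary coupling $X,Y$ of the same two laws, let $A,B$ be the $\mathbb C^n$-components. Then
$$\|d(X,Y)\|_p\ge\|A-B\|_p\ge\big|\|A\|_p-\|B\|_p\big|=|j-k|\,\|Z\|_p .$$

**Lemma 3.** *If $N(g)=N(h)=\frac12N(gh)$, then $g=h=(v,0)$ for some $v\in\mathbb C^n$.*

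*Proof.* Let $g=(z,t)$, $h=(w,s)$ and $r=N(g)$. Since $N(z,t)^2=\big||z|^2+it\big|$, we have
$$4r^2=N(gh)^2=\big|(|z|^2+it)+(|w|^2+is)+2\langle z,w\rangle\big|\le2r^2+2|z||w|.$$
As $|z|,|w|\le r$, this forces $|z|=|w|=r$, and hence $t=s=0$. The equality in the display now reads $|r^2+\langle z,w\rangle|=2r^2$. Since $|\langle z,w\rangle|\le r^2$, we get $\langle z,w\rangle=r^2$, so $z=w$. ∎

**Lemma 4.** *Let $(\mu_k)$ be straight with speed $c$. Then there are random elements $X$ of $\mathbb H^n$ and $V$ of $\mathbb C^n$ such that $\|V\|_p=c$ and*
$$\mu_k=[X\,(kV,0)]\quad\text{for all }k.$$
*If $\mu_1$ is a Dirac mass, then $X$ and $V$ can be taken constant.*

*Proof.* Take a Markov chain $(X_k)$ in which each pair $(X_k,X_{k+1})$ is an optimal coupling of $\mu_k$ and $\mu_{k+1}$. For three consecutive indices put $a=d(X_{k-1},X_k)$ and $b=d(X_k,X_{k+1})$. Then $\|a\|_p=\|b\|_p=c$, and
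$$2c=W(\mu_{k-1},\mu_{k+1})\le\|d(X_{k-1},X_{k+1})\|_p\le\|a+b\|_p\le2c .$$
So $d(X_{k-1},X_{k+1})=a+b$, and $a=b$ by strict convexity. By Lemma 3, all the increments $X_k^{-1}X_{k+1}$ equal one random element $(V,0)$. This gives the representation, with $X=X_0$.

If $X_1$ is constant, then $X_0$ and $X_2$ are independent by the Markov property. So $X_0^{-1}X_1$ and $X_1^{-1}X_2$ are independent and equal. Hence $V$ is constant, and so is $X_0$. ∎

**Corollary 5.**

* **(A)** *If a Dirac mass is a midpoint of $\mu$ and $\nu$, then $\mu$ and $\nu$ are Dirac masses.*
* **(B)** *If $(\mu_k)$ and $(\nu_k)$ are rays from $\delta_x$ and $\sup_kW(\mu_k,\nu_k)<\infty$, then they coincide.*
* **(C)** *The measures $\delta_x$ and $\nu$ have a midpoint if and only if $\operatorname{supp}\nu\subset\Pi_x$.*

*Proof.* Part (A) is the last statement of Lemma 4. For (B) and (C) we may assume $x=o$, by a left translation. By Lemma 4, a straight sequence starting at $\delta_o$ has the form $\mu_k=[kV,0]$.

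In particular $\mu_k=(D_k)_\#\mu_1$ for $k\geq1$. So two rays from $\delta_o$ satisfy $W(\mu_k,\nu_k)=k\,W(\mu_1,\nu_1)$, which gives (B).

Also $\mu_2=[2V,0]$ is supported in $\Pi_o$, which gives one direction of (C). Conversely, if $\nu=[Z,0]$, then $[Z/2,0]$ is a midpoint of $\delta_o$ and $\nu$ by (3). ∎

## 3. Proof of Theorem 1

Let $\Phi$ be an isometry of $\mathcal W$. Fix a unit vector $e\in\mathbb C^n$.

### Step 1. $\Phi$ maps Dirac masses to Dirac masses

Let $\Phi\delta_x=[Z,T]$. By (3), this measure is a midpoint of $[0,T]$ and $[2Z,T]$. By (A), $\Phi^{-1}[0,T]$ is therefore a Dirac mass.

Let $T'$ be an independent copy of $T$, and put $U=(\arctan T)\,e$. Since $U$ is bounded, (3) shows that
$$\big([kU,T]\big)_{k\ge0}\qquad\text{and}\qquad\big([kU,T']\big)_{k\ge0}$$
are rays, both from $[0,T]$. By (1), the distance between their $k$-th terms is at most $\big\||T-T'|^{1/2}\big\|_p$, which is finite and independent of $k$. Applying (B) to their images under $\Phi^{-1}$ gives $[U,T]=[U,T']$. Since $U=(\arctan T)e$, it follows that also $U=(\arctan T')e$. So $T=T'$, and $T$ is constant.

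Now apply this conclusion to the isometry $\tau_\#\circ\Phi$, where $\tau$ is left multiplication by $(w,0)$. It shows that $T+2\operatorname{Im}\langle w,Z\rangle$ is constant for every $w\in\mathbb C^n$. Hence $Z$ is constant too, and $\Phi\delta_x$ is a Dirac mass.

The same holds for $\Phi^{-1}$. Thus $\Phi\delta_x=\delta_{\psi(x)}$ for a bijection $\psi$ of $\mathbb H^n$, which is an isometry because $W(\delta_x,\delta_y)=d(x,y)$. Replacing $\Phi$ by $\psi_\#^{-1}\circ\Phi$, we assume from now on that **$\Phi$ fixes every Dirac mass**. We must show that $\Phi$ is the identity.

### Step 2. $\Phi$ fixes every measure supported in $\{(0,1),(0,-1)\}$

Write such a measure as $[0,S]$, where $S$ takes values in $\{1,-1\}$. By (3), $\mu_k=[kSe,S]$ is a ray from $[0,S]$ with speed $1$.

For $k\ge1$, the measure $\mu_k$ is supported in the line
$$\ell_k=\{(z,t):z=kte\}.$$
This line is an intersection of horizontal planes, namely of the graphs $t=\lambda(z)$ over all real linear functionals $\lambda$ with $\lambda(ke)=1$. Since $\Phi$ fixes the Dirac masses, (C) shows that it preserves the property of being supported in a given horizontal plane. Hence $\Phi\mu_k$ is also supported in $\ell_k$.

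Apply Lemma 4 to the ray $(\Phi\mu_k)$. With $X=(Z,T)$ and $R=2\operatorname{Im}\langle Z,V\rangle$, it gives
$$\Phi\mu_k=[Z+kV,\ T+kR],\qquad\|V\|_p=1 .$$
The support condition says that
$$Z+kV=k\,(T+kR)\,e\qquad\text{for all }k\ge1 .$$
Comparing coefficients of these polynomials in $k$ yields $Z=0$ and $V=Te$. Therefore
$$\Phi[0,S]=[0,T]\qquad\text{and}\qquad\mathbb E|T|^p=1 .$$

Since $\Phi$ preserves the distance to each $\delta_{(0,a)}$, we also have
$$\mathbb E|T-a|^{p/2}=\mathbb E|S-a|^{p/2}\qquad(a\in\mathbb R).$$
Taking $a=0$ gives $\mathbb E|T|^{p/2}=1$. Hence
$$\mathbb E\big(|T|^{p/2}-1\big)^2=1-2+1=0,$$
so $T$ takes values in $\{1,-1\}$. Taking $a=1$ now gives $\mathbb P(T=-1)=\mathbb P(S=-1)$. Thus $\Phi[0,S]=[0,S]$.

### Step 3. $\Phi$ fixes every measure

For $0\le\theta\le1$ let $\sigma_\theta=\theta\,\delta_{(0,1)}+(1-\theta)\,\delta_{(0,-1)}$. We claim that for every $\mu\in\mathcal W$,
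$$\mu\{t\ge0\}\ \text{ is the largest minimizer of }\ \theta\mapsto W(\mu,\sigma_\theta). \tag{4}$$
Indeed, any coupling $(Z,T),(0,S)$ of $\mu$ and $\sigma_\theta$ satisfies
$$d\big((Z,T),(0,S)\big)^4=|Z|^4+(T-S)^2\ \ge\ |Z|^4+(|T|-1)^2,$$
with equality exactly when $ST\ge0$. The law of the right-hand side depends only on $\mu$, so we obtain a lower bound for $W(\mu,\sigma_\theta)$ that is independent of $\theta$. The bound is attained at $\theta=\mu\{t\ge0\}$: take $S=1$ when $T\ge0$ and $S=-1$ otherwise. Conversely, if it is attained at $\theta$, then an optimal coupling has $ST\ge0$, so $\theta=\mathbb P(S=1)\le\mathbb P(T\ge0)$. This proves (4).

By Step 2, $W(\Phi\mu,\sigma_\theta)=W(\mu,\sigma_\theta)$ for all $\theta$. So (4) gives
$$(\Phi\mu)\{t\ge0\}=\mu\{t\ge0\}.$$
This holds for every $\mu$ and every isometry that fixes the Dirac masses. Apply it to the measure $\tau_\#\mu$ and the isometry $\tau_\#\circ\Phi\circ\tau_\#^{-1}$, where $\tau$ is left multiplication by $(w,-a)$. We find that $\Phi\mu$ and $\mu$ give the same mass to every half-space
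$$\{(z,t):t+2\operatorname{Im}\langle w,z\rangle\ge a\},\qquad w\in\mathbb C^n,\ a\in\mathbb R .$$

We finish with the Cramér–Wold argument. Every real linear functional on $\mathbb C^n\times\mathbb R$ with nonzero $t$-coefficient is a multiple of some $t+2\operatorname{Im}\langle w,z\rangle$. It therefore has the same law under $\Phi\mu$ as under $\mu$. So the characteristic functions of the two measures agree on a dense set, and by continuity they agree everywhere. Hence $\Phi\mu=\mu$. ∎

## 4. Proof of Theorem 2

If $m\le n$, regard $\mathbb R^m$ as a subspace of $\mathbb R^n\subset\mathbb C^n$. By (1), the map $u\mapsto\delta_{(u,0)}$ is an isometric embedding.

Conversely, let $f:\mathbb R^m\to\mathcal W$ be an isometric embedding. For each integer $k\ge1$, the rescaled map $f_k(u)=(D_{1/k})_\#f(ku)$ is also an isometric embedding. For fixed $u$, apply Lemma 4 to the ray $(f(ku))_{k\ge0}$. It gives $X_u$ and $V_u$ with $\|V_u\|_p=|u|$ and
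$$f_k(u)=\big[(D_{1/k}X_u)\,(V_u,0)\big].$$
The distance from $(D_{1/k}X_u)(V_u,0)$ to $(V_u,0)$ tends to $0$ pointwise as $k\to\infty$, and it is at most $N(X_u)+2|V_u|\in L^p$. By dominated convergence, $f_k(u)$ converges in $\mathcal W$ to $g(u):=[V_u,0]$. Thus $g$ is an isometric embedding with $g(0)=\delta_o$.

Since $\delta_o$ is a midpoint of $g(u)$ and $g(-u)$, (A) shows that $g(u)=\delta_{(h(u),0)}$ for some $h(u)\in\mathbb C^n$. Any two measures $g(u)$ and $g(v)$ have the midpoint $g(\frac{u+v}2)$. So (C) and (2) give
$$\operatorname{Im}\langle h(u),h(v)\rangle=0,$$
and then (1) gives $|h(u)-h(v)|=|u-v|$. As $h(0)=0$, polarization yields $\langle h(u),h(v)\rangle=u\cdot v$. Therefore $h$ maps the standard basis of $\mathbb R^m$ to a Hermitian orthonormal family in $\mathbb C^n$, and $m\le n$. ∎
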